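\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dn}{(-\tfrac{d}{dt})^n}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title[Hitting times of points]{Hitting times of points for arbitrary symmetric L\'evy processes: the density and its derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
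Two-sided estimates and asymptotic formulae are proved for the tail of the hitting time of a point and for all of its time derivatives, for every symmetric L\'evy process that hits points. Neither regularity of the L\'evy measure nor a scaling condition is assumed. The constants depend only on the order of the derivative, and the error term is of optimal order. This removes both hypotheses from a theorem of Juszczyszyn and Kwa\'snicki. Proofs combine Ginibre's correlation inequality with local estimates of the spectral measure of a rank-one perturbation.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

Consider a symmetric real-valued L\'evy process $X$ started at $0$. Its L\'evy--Khintchine exponent $\Psi$, defined by $\ex e^{i\xi X_t} = e^{-t\Psi(\xi)}$, has the form
\[
 \Psi(\xi) = A\xi^2 + \int_{\R\setminus\{0\}} (1-\cos(\xi z))\,\nu(dz),
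\]
where $A \ge 0$ and $\nu$ is a symmetric L\'evy measure. For $x \ne 0$ let
\[
 \tau_x = \inf\{t \ge 0 : X_t = x\}.
\]
The subject of this article is the function $\pr(\tau_x > t)$, together with its derivatives in $t$. Our only standing assumption is
\begin{equation}\label{eq:H}
 \int_0^\infty \frac{d\xi}{1+\Psi(\xi)} < \infty .
\end{equation}
Compound Poisson processes aside, \eqref{eq:H} holds exactly when $X$ hits points with positive probability (see~\cite[Section~43]{Sato}).

Under~\eqref{eq:H}, $X_t$ has a continuous density $p_t(x)$. The $q$-potential density at the origin and the compensated potential kernel are given by
\[
 u(q) = \frac1\pi\int_0^\infty \frac{d\xi}{q+\Psi(\xi)}\,, \qquad v(x) = \frac1\pi\int_0^\infty \frac{1-\cos(\xi x)}{\Psi(\xi)}\,d\xi .
\]
Let $N$ be the completely monotone function with Laplace transform $1/(q u(q))$. It is the tail of the lifetime under the measure of excursions of $X$ away from $0$, see~\cite{Yano}. By~\cite[Corollary~II.18 and Theorem~II.19]{Bertoin},
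\begin{equation}\label{eq:laplace}
 \int_0^\infty e^{-qt}\,\pr(\tau_x>t)\,dt = \frac{1}{q u(q)}\cdot\frac1\pi\int_0^\infty \frac{1-\cos(\xi x)}{q+\Psi(\xi)}\,d\xi .
\end{equation}
This suggests that $\pr(\tau_x>t)$ is close to $v(x)N(t)$ for large $t$ or small $x$. The tail is monotone, so it can be studied by Tauberian methods. No such monotonicity is available for its derivatives.

For stable processes the density of $\tau_x$ is given by a series, see~\cite{KKPW}. Beyond this case, the closest earlier result is due to Juszczyszyn and Kwa\'snicki~\cite[Theorem~1.1]{JK}. Using the eigenfunction expansion of~\cite{K12}, they proved that for every $n \ge 0$,
\begin{equation}\label{eq:JK}
 \dn\pr(\tau_x>t) \asymp \frac{1}{t^{n+1}|x|\Psi(1/|x|)\Psi^{-1}(1/t)} \qquad \text{when } t\Psi(1/|x|) \ge C ,
\end{equation}
under two hypotheses: $\nu$ has a completely monotone density on $(0,\infty)$, and $\inf \xi\Psi''(\xi)/\Psi'(\xi) > 0$. Here $\asymp$ means that the ratio of the two sides lies between two positive constants. With regular variation assumed in addition, they also found the asymptotics as $x\to0$ and as $t\to\infty$. They conjectured that the tail estimate survives when the second hypothesis is relaxed to the \emph{weak lower scaling condition}
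\begin{equation}\label{eq:wlsc}
 \Psi(\xi_2) \ge c_0 (\xi_2/\xi_1)^\alpha\,\Psi(\xi_1) \qquad \text{for } \xi_2 \ge \xi_1 > 0,
\end{equation}
with $\alpha>1$ and $c_0 \in (0,1]$.

Grzywny and Ryznar~\cite{GR} confirmed this for $n=0$, without complete monotonicity, and obtained tail estimates under still weaker conditions. Tail estimates for a class of non-symmetric processes were later given in~\cite{GLM}. As noted in~\cite{GR}, the method used there does not reach the density or its derivatives; estimates of the density are announced there for unimodal processes with both lower and upper scaling. For related local asymptotics for random walks with finite variance, see~\cite{Uchiyama}.

We treat all derivatives and all processes that satisfy~\eqref{eq:H}. The range of $t$ and $x$ is described by
\[
 T_x = \sup_{\xi>0}\frac{1-\cos(\xi x)}{\Psi(\xi)}\,, \qquad
 \Lambda(t) = \frac{\int_0^\infty \Psi(\xi)e^{-t\Psi(\xi)}d\xi}{\int_0^\infty e^{-t\Psi(\xi)}d\xi}\,, \qquad
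 \eps(t,x) = \sqrt{T_x\Lambda(t/2)} .
\]
For every process, $\eps(t,x)\to0$ as $t\to\infty$ and as $x\to0$. If~\eqref{eq:wlsc} holds with any $\alpha>0$, then $\eps(t,x)^{-2} \asymp t\Psi(1/|x|)$, so that the set where $\eps(t,x)$ is small is the range in~\eqref{eq:JK}.

\begin{theorem}\label{th:main}
Suppose that $X$ is a symmetric L\'evy process which satisfies~\eqref{eq:H}. For every $n\ge0$ there is a constant $C(n)$, which does not depend on $X$, such that
\begin{equation}\label{eq:main}
 \left|\frac{\dn\pr(\tau_x>t)}{v(x)\,\dn N(t)} - 1\right| \le C(n)\,\eps(t,x)
\end{equation}
for all $t>0$ and $x\ne0$ with $\eps(t,x)\le\frac12$. Furthermore, there is an absolute constant $C$ such that for all $t>0$ and $x\ne0$,
\begin{equation}\label{eq:epsP}
 \min(\eps(t,x),1) \le C\,\pr(\tau_x>t).
\end{equation}
\end{theorem}

In particular, the relative error in~\eqref{eq:main} is at most a constant times $\pr(\tau_x>t)$, as soon as this probability is below an absolute threshold. Our second result expresses the derivatives of $N$ through $\Psi$. For $\lambda \ge 0$ let
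\[
 W_t(\lambda) = \frac1\pi\int_0^\infty \frac{d\xi}{1/t+|\Psi(\xi)-\lambda|}\,.
\]

\begin{theorem}\label{th:N}
Suppose that $X$ is a symmetric L\'evy process which satisfies~\eqref{eq:H}. Then $1/16 \le u(1/t)N(t) \le 1$, and
\[
 \dn N(t) \asymp \int_0^\infty \frac{\Psi(\xi)^{n-1}e^{-t\Psi(\xi)}}{W_t(\Psi(\xi))^2}\,d\xi
\]
for all $n\ge1$ and $t>0$, with constants that depend only on $n$.
\end{theorem}

The two theorems immediately give the general forms of Theorems~1.1 and~1.3 of~\cite{JK}.

\begin{corollary}\label{cor:general}
Assume~\eqref{eq:H}. For every $n\ge1$ there is $c(n)>0$ such that
\[
 \dn\pr(\tau_x>t) \asymp v(x)\int_0^\infty \frac{\Psi(\xi)^{n-1}e^{-t\Psi(\xi)}}{W_t(\Psi(\xi))^2}\,d\xi
\]
whenever $\eps(t,x)\le c(n)$ or $\pr(\tau_x>t)\le c(n)$. All constants depend only on $n$. Furthermore, for every $n\ge0$, the ratio in~\eqref{eq:main} converges to $1$ as $t\to\infty$ with $x$ fixed, and as $x\to0$ with $t$ fixed.
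\end{corollary}

Under a scaling condition the estimates take a simpler form. When $\Psi$ is not monotone, $\Psi^{-1}(\lambda)$ stands for the Lebesgue measure of $\{\xi>0 : \Psi(\xi)\le\lambda\}$.

\begin{corollary}\label{cor:wlsc}
Assume~\eqref{eq:H}.

{\rm(a)} If~\eqref{eq:wlsc} holds with some $\alpha>0$, then for $n\ge1$,
\[
 \dn\pr(\tau_x>t) \asymp \frac{v(x)\Psi^{-1}(1/t)}{t^{n-1}u(1/t)^2} \qquad \text{when } t\Psi(1/|x|)\ge C .
\]
If $\alpha>1$, then~\eqref{eq:JK} holds for all $n\ge0$. All constants depend only on $n$, $\alpha$ and $c_0$.

{\rm(b)} Conversely, if $\Psi$ is strictly increasing on $(0,\infty)$ and~\eqref{eq:JK} holds for $n=0$ with some constants, then~\eqref{eq:wlsc} holds with some $\alpha>1$.
\end{corollary}

For $n\ge2$ some restriction on $t$ and $x$ is unavoidable, because $\dn\pr(\tau_x>t)$ changes sign already for the Wiener process. For the density the following formula covers the whole range. Its integrand is non-negative, so $-N'$ may be replaced by the integral of Theorem~\ref{th:N} at the cost of absolute constants. The resulting two-sided estimate is less explicit than Corollary~\ref{cor:general}, since it involves the transition density off the diagonal.

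\begin{proposition}\label{prop:all}
Assume~\eqref{eq:H}. For all $t>0$ and $x\ne0$,
\[
 -\frac{d}{dt}\,\pr(\tau_x>t) = \int_0^t \left(\frac{p_t(x)}{p_t(0)}-\frac{p_s(x)}{p_s(0)}\right) p_s(0)\,(-N'(t-s))\,ds ,
\]
and the integrand is non-negative.
\end{proposition}

\begin{example}
Let $X$ have a Gaussian component and finite variance, with an otherwise arbitrary symmetric L\'evy measure. Then $\Psi(\xi)\asymp\xi^2$, and Corollary~\ref{cor:wlsc} gives $\dn\pr(\tau_x>t)\asymp|x|\,t^{-n-1/2}$ for $t\ge Cx^2$. This includes the parameters left out in~\cite[Example~1.7]{JK}.
\end{example}

\begin{example}
Let $\Psi(\xi)=|\xi|^\alpha+|\xi|^\beta$ with $0<\alpha\le1<\beta\le2$, the case not covered in~\cite[Example~1.5]{JK}. By Corollary~\ref{cor:wlsc}, for $n\ge1$ and $t\ge\max(1,C|x|^\alpha)$,
\[
 \dn\pr(\tau_x>t) \asymp \frac{\min(|x|^{\beta-1},1)}{t^{n-1+1/\alpha}} \quad (\alpha<1), \qquad
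 \dn\pr(\tau_x>t) \asymp \frac{\log(1+|x|^{\beta-1})}{t^n(\log(1+t))^2} \quad (\alpha=1).
\]
\end{example}

\begin{example}\label{ex:sharp}
Let $\Psi(\xi)=\xi^2+\xi^2/(\delta+\xi^2)$, so that $X$ has completely monotone jumps. It is checked at the end of the article that, as $\delta\to0^+$, the ratio in~\eqref{eq:main} with $n=1$ converges to
\begin{equation}\label{eq:ratio}
 \frac{|x|\,e^{-x^2/(4t)}}{1-e^{-|x|}}\,,
\end{equation}
while $\limsup\eps(t,x)\le|x|$ for $t\ge1$. For $t=1$ and small $x$, \eqref{eq:ratio} equals $1+|x|/2+O(x^2)$. Hence the right-hand side of~\eqref{eq:main} cannot be replaced by $o(\eps(t,x))$.

For $t=x^2$ and large $x$, \eqref{eq:ratio} is of order $|x|$, although $t\Psi(1/|x|)$ converges to the large number $1+x^2$. Hence, without a scaling condition, the range of Theorem~\ref{th:main} cannot be replaced by $t\Psi(1/|x|)\ge C$ with a universal $C$.
\end{example}

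We close the introduction with an outline of the argument. No pointwise bounds on eigenfunctions are used. Instead, in Section~\ref{sec:pre} the derivatives of $\pr(\tau_x>t)$ are written in terms of an isometry between the $L^2$ spaces of two spectral measures, those of $N'$ and of $p_t(0)$. This isometry is familiar from the theory of rank-one perturbations, see~\cite{Clark,LT}.

The L\'evy structure enters in Section~\ref{sec:p}. Lemma~\ref{l:ginibre} is a version of Ginibre's inequality~\cite{Ginibre}, proved by his duplication of variables. For Gaussian measures on lattices a stronger inequality was found in~\cite{RS}, and Price~\cite{Price} used it to prove the monotonicity statement of Lemma~\ref{l:ginibre} for finite abelian groups. We combine this inequality with a splitting in the style of Mineka's coupling~\cite{Mineka} to get a concentration bound (Lemma~\ref{l:conc}). This in turn gives uniform strict convexity of $\log p_t(0)$ (Lemma~\ref{l:convex}). These two lemmas take the place of the hypotheses of~\cite{JK}.

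In Section~\ref{sec:N} the two spectral measures are compared on intervals of length of order $1/t$, which proves Theorem~\ref{th:N}. The remaining results are proved in Section~\ref{sec:tau}.

\section{Preliminaries}
\label{sec:pre}

From now on~\eqref{eq:H} is assumed. The letters $c$ and $C$ denote positive constants, which may change from line to line. They are absolute unless a dependence is indicated.

The process $(X_{ts} : s\ge0)$ has exponent $t\Psi$. Passing to this process replaces $\tau_x$, $u(q)$, $v(x)$, $N(s)$, $T_x$, $\Lambda(s)$ and $W_1(\lambda)$ by $\tau_x/t$, $u(q/t)/t$, $v(x)/t$, $tN(ts)$, $T_x/t$, $t\Lambda(ts)$ and $W_t(\lambda/t)/t$. All our estimates are invariant under this change, so we are free to take $t=1$ in the proofs.

Write $\theta_x(\xi)=1-\cos(\xi x)$ and $p(t)=p_t(0)$. The square roots of $\Psi$ and $\theta_x$ are subadditive. Hence
\begin{equation}\label{eq:sub}
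 \Psi(\xi+\zeta)\le2\Psi(\xi)+2\Psi(\zeta), \qquad \Psi(j\xi)\le j^2\Psi(\xi) \quad (j=1,2,\dots),
\end{equation}
and the same is true of $\theta_x$. Condition~\eqref{eq:H} implies that $\Psi(\xi)>0$ for $\xi\ne0$ and that $\Psi(\xi)\to\infty$ as $\xi\to\infty$. Also, $\Psi(\xi)/\xi^2$ is bounded away from zero near $0$. Thus $v(x)$ and $T_x$ are finite and positive, and $T_x\to0$ as $x\to0$.

Let $\rho$ and $\kappa$ be the images under $\Psi$ of the measures $\pi^{-1}d\xi$ and $\pi^{-1}\theta_x(\xi)d\xi$ on $(0,\infty)$, and let $R(\lambda)=\rho([0,\lambda])$. Then
\[
 p(t)=\int e^{-t\lambda}\rho(d\lambda), \qquad u(q)=\int\frac{\rho(d\lambda)}{q+\lambda}\,, \qquad v(x)=\int\frac{\kappa(d\lambda)}{\lambda}\,, \qquad \Lambda(t)=-\frac{p'(t)}{p(t)}\,,
\]
and $\kappa(d\lambda)\le \min(T_x\lambda,2)\rho(d\lambda)$.

\begin{lemma}\label{l:basic}
For $j=1,2,\dots$ and $\lambda,q,t>0$,
\begin{equation}\label{eq:growth}
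 R(j^2\lambda)\ge jR(\lambda), \qquad u(q)\le j\,u(j^2q), \qquad p(t)\ge j\,p(j^2t).
\end{equation}
In particular,
\begin{equation}\label{eq:ugrowth}
 u(q)\le2\sqrt{q'/q}\;u(q') \qquad\text{for } q\le q'.
\end{equation}
The function $\Lambda$ is continuous and decreases from $\infty$ to $0$, and
\begin{equation}\label{eq:Lambda}
 t\Lambda(t)\ge\tfrac15, \qquad u(1/t)\le C u(\Lambda(t/2)).
\end{equation}
\end{lemma}

\begin{proof}
To get~\eqref{eq:growth}, substitute $j\xi$ for $\xi$ in the defining integrals and use~\eqref{eq:sub}. The choice $j=\lceil\sqrt{q'/q}\,\rceil$ gives~\eqref{eq:ugrowth}.

The function $\log p$ is convex, $p(0^+)=\infty$, and $p(t)\ge e^{-t\lambda}R(\lambda)$ for every $\lambda>0$. Therefore $\Lambda$ decreases from $\infty$ to $0$. Next, $\log2\le\log(p(t)/p(4t))\le3t\Lambda(t)$.

Finally, let $t=1$ and $\ell=\Lambda(\frac12)$. The function $e^{s\ell}p(s)$ decreases on $(0,\frac12]$, so $p(2s)\le e^{-s\ell}p(s)$ for $s\le\frac14$. Since $p$ is decreasing,
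\[
 u(1)\le C\int_0^{1/2}p(s)\,ds=2C\int_0^{1/4}p(2s)\,ds\le2C\,u(\ell). \qedhere
\]
\end{proof}

\begin{lemma}\label{l:v}
For $q\ge0$ we have $\int(q+\lambda)^{-1}\kappa(d\lambda)\ge\frac1{80}\,u(q+1/T_x)$.
\end{lemma}

\begin{proof}
Choose $\xi_0>0$ with $\theta_x(\xi_0)\ge\frac12T_x\Psi(\xi_0)$. Let $\omega\in(0,\pi]$ be the distance from $\xi_0x$ to the nearest multiple of $2\pi$, and put $j=\lfloor\pi/\omega\rfloor$, $\xi_1=j\xi_0$. Then $j\omega\in(\frac\pi2,\pi]$, so $\theta_x(\xi_1)\ge1$ and $\Psi(\xi_1)\le j^2\omega^2/T_x\le\pi^2/T_x$. By~\eqref{eq:sub}, $1\le2\theta_x(\xi)+2\theta_x(\xi+\xi_1)$ for every $\xi \in \R$, and
\[
 \frac{1}{20(q+1/T_x+\Psi(\xi))}\le\frac{2\theta_x(\xi)}{q+\Psi(\xi)}+\frac{2\theta_x(\xi+\xi_1)}{q+\Psi(\xi+\xi_1)}\,.
\]
It remains to integrate over $\xi\in\R$.
\end{proof}

Since $u$ is a non-zero Stieltjes function, so is $1/(qu(q))$, see~\cite[Theorems~6.2 and~7.3]{SSV}. The latter vanishes at infinity, so for some measure $\mu_0$ on $[0,\infty)$,
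\[
 \frac{1}{qu(q)}=\int\frac{\mu_0(d\eta)}{q+\eta}\,, \qquad N(t)=\int e^{-t\eta}\mu_0(d\eta).
\]
The first identity extends to complex $q\notin(-\infty,0]$. Put $\mu(d\eta)=\eta\,\mu_0(d\eta)$. This measure is non-zero because $u(\infty)=0$. For $q \ne q'$,
\begin{equation}\label{eq:diff}
 \int\frac{\mu(d\eta)}{(q+\eta)(q'+\eta)}=\frac{1/u(q)-1/u(q')}{q-q'}\,.
\end{equation}
With $q=-a+iy$ and $q'=-a-iy$, where $a\in\R$ and $y>0$, this gives
\begin{equation}\label{eq:poisson}
 \int\frac{\mu(d\eta)}{(\eta-a)^2+y^2}\le\frac{1}{y\,|u(-a+iy)|}\,.
\end{equation}

Let $\A$ be the space of functions $G$ on $[0,\infty)$ of the form $G(\eta)=wg(w)$, where $w=1/(1+\eta)$ and $g\in C^1([0,1])$ is complex-valued. We set $\|G\|=\|g\|_{C^1}$. The space $\A$ contains all compactly supported $C^1$ functions, the functions $\eta^ke^{-t\eta}$ for $k=0,1,\dots$, and $G_q(\eta)=1/(q+\eta)$ for $q\notin(-\infty,0]$. For $G\in\A$ define
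\[
 UG(\lambda)=\int\frac{\eta G(\eta)-\lambda G(\lambda)}{\eta-\lambda}\,\mu_0(d\eta),
\]
where the quotient is extended continuously to $\eta=\lambda$. We have $\eta G(\eta)=(1-w)g(w)$. By the mean value theorem in the variable $w$,
\begin{equation}\label{eq:dom}
 \left|\frac{\eta G(\eta)-\lambda G(\lambda)}{\eta-\lambda}\right|\le\frac{C\|G\|}{(1+\eta)(1+\lambda)}\,.
\end{equation}
Thus $U$ is bounded from $\A$ to each of $L^1(\rho)$, $L^2(\rho)$ and $L^1(\kappa)$. Directly from the definition,
\begin{equation}\label{eq:U}
 UG_q=\frac{G_q}{u(q)}\,, \qquad\text{and}\qquad UG(\lambda)=\int\frac{G(\eta)}{\eta-\lambda}\,\mu(d\eta)\quad\text{for }\lambda\notin\operatorname{supp}G .
\end{equation}

\begin{lemma}\label{l:U}
{\rm(a)} If $G\in\A$, then $\int|UG|^2d\rho=\int|G|^2d\mu$.

{\rm(b)} If $G\in\A$ has compact support, then $\int UG\,d\rho=0$.

{\rm(c)} The function $\pr(\tau_x>t)$ is smooth in $t>0$. For $n\ge1$ and $h(\eta)=\eta^{n-1}e^{-t\eta}$,
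\[
 \dn\pr(\tau_x>t)=-\int Uh\,d\kappa, \qquad \dn N(t)=\int h\,d\mu .
\]
\end{lemma}

\begin{proof}
For distinct $q,q'>0$, by~\eqref{eq:U} and~\eqref{eq:diff},
\[
 \int UG_q\,UG_{q'}\,d\rho=\frac{1}{u(q)u(q')}\,\frac{u(q)-u(q')}{q'-q}=\int G_qG_{q'}\,d\mu ,
\]
and the case $q=q'$ follows by continuity. Also $\int UG_q\,d\rho=1$. The function $G_q$ corresponds to $g(w)=1/(1+(q-1)w)$. Hence (a) and the identity $\int UG\,d\rho=g(0)$ hold on the linear span of the functions $G_q$, $q>0$, and so on its closure in $\A$. Differentiating in $q$ at $q=1$, we see that every polynomial $g$ belongs to this closure, which is therefore all of $\A$. This proves (a) and (b).

By~\eqref{eq:laplace}, for almost all $t$,
\begin{equation}\label{eq:conv}
 \pr(\tau_x>t)=\int_0^tN(t-s)(p_s(0)-p_s(x))\,ds=\iint\frac{e^{-t\lambda}-e^{-t\eta}}{\eta-\lambda}\,\mu_0(d\eta)\kappa(d\lambda).
\end{equation}
As in~\eqref{eq:dom}, the last integrand and each of its derivatives in $t$ are bounded by a multiple of $(1+\eta)^{-1}(1+\lambda)^{-1}$, locally uniformly in $t>0$. So the double integral is smooth in $t$ and may be differentiated under the integral sign. The tail is right-continuous, so~\eqref{eq:conv} holds for all $t>0$, and (c) follows.
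\end{proof}

\section{Estimates of $p_t(x)$}
\label{sec:p}

Let $\av{\,\cdot\,}_t$ denote expectation with respect to the probability density $e^{-t\Psi(\xi)}/(2\pi p(t))$ on $\R$, and let $r_t(x)=p_t(x)/p_t(0)$. Thus $\av{\theta_x}_t=1-r_t(x)$ and $\av{\Psi}_t=\Lambda(t)$.

\begin{lemma}\label{l:ginibre}
For all $t>0$ and $x,z\in\R$,
\begin{equation}\label{eq:ginibre}
 p_t(x+z)+p_t(x-z)\ge2r_t(x)p_t(z).
\end{equation}
Furthermore, $r_t(x)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:ginibre} says that $\cos(\xi x)$ and $\cos(\xi z)$ have non-negative covariance under $\av{\,\cdot\,}_t$. This covariance is a positive multiple of
\[
 \iint(\cos(\xi x)-\cos(\zeta x))(\cos(\xi z)-\cos(\zeta z))\,e^{-t\Psi(\xi)-t\Psi(\zeta)}\,d\xi\,d\zeta .
\]
Substitute $\xi=\xi_1+\xi_2$ and $\zeta=\xi_1-\xi_2$. By the L\'evy--Khintchine formula,
\[
 \Psi(\xi)+\Psi(\zeta)=2\Psi(\xi_1)+2\Psi(\xi_2)-2K(\xi_1,\xi_2), \qquad K(\xi_1,\xi_2)=\int\theta_y(\xi_1)\theta_y(\xi_2)\,\nu(dy).
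\]
With $g(\xi)=\sin(\xi x)\sin(\xi z)e^{-2t\Psi(\xi)}$, the double integral becomes
\[
 8\iint g(\xi_1)g(\xi_2)e^{2tK(\xi_1,\xi_2)}d\xi_1d\xi_2
 =8\sum_{k=0}^\infty\frac{(2t)^k}{k!}\int\biggl(\int g(\xi)\prod_{j=1}^k\theta_{y_j}(\xi)\,d\xi\biggr)^{2}\nu^{\otimes k}(dy)\ge0 .
\]
Fubini's theorem applies here because $\theta_y\ge0$ and the integral on the left converges absolutely.

Integrating~\eqref{eq:ginibre} against $p_s(z)dz$ gives $p_{t+s}(x)\ge r_t(x)p_{t+s}(0)$.
\end{proof}

\begin{lemma}\label{l:conc}
If $r_\sigma(y)\ge\frac12$, then $\av{\theta_y^m}_s\le C(m)(\sigma/s)^m$ for all $s>0$ and $m=1,2,\dots$
\end{lemma}

\begin{proof}
Let $M=\lfloor s/(2\sigma)\rfloor$ and $k=\lfloor M/64\rfloor$. Since $\theta_y\le2$, we may assume that $k\ge1$. Then $M\ge k\ge cs/\sigma$.

Let $B=\frac12(\delta_0+\delta_y)$ and $g(z)=\min(p_\sigma(z),p_\sigma(z+y))$. By~\eqref{eq:ginibre}, one of the numbers $p_\sigma(z\pm y)$ is at least $\frac12p_\sigma(z)$. Therefore $B*g(z)=\frac12(g(z)+g(z-y))$ lies between $\frac14p_\sigma(z)$ and $p_\sigma(z)$. In other words,
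\[
 p_\sigma=B*g+\tilde g, \qquad 0\le B*g\le p_\sigma, \qquad 0\le\tilde g\le\tfrac34p_\sigma .
\]
Expand $p_{s/2}=(B*g+\tilde g)^{*M}*p_{s/2-M\sigma}$ (with $p_0=\delta_0$), and collect the terms with at least $2k$ factors $B*g$. This gives $p_{s/2}=B^{*2k}*f_1+f_2$, with non-negative functions $f_1,f_2\in L^1(\R)\cap L^2(\R)$, and
\[
 f_2\le\sum_{j<2k}\binom Mj(\tfrac34)^{M-j}p_{s/2}\le8^{M/32}(\tfrac18+\tfrac34)^Mp_{s/2}\le e^{-M/16}p_{s/2}.
\]
Let $\F$ denote the Fourier transform and let $Z=\int_\R e^{-s\Psi}d\xi=2\pi\|p_{s/2}\|_2^2$. By Plancherel's theorem,
\begin{equation}\label{eq:f2}
 \int\theta_y^m|\F f_2|^2\,d\xi\le2^me^{-M/8}Z .
\end{equation}

To handle $f_1$, put $\beta=|\F B|^2=1-\frac12\theta_y$. We have $\beta^k=\sum_jb_k(j)\cos(j\xi y)$, where $b_k(j)=4^{-k}\binom{2k}{k+j}$. For $|j|\le k$ the ratio $b_k(j)/b_k(0)=\prod_{l=1}^{|j|}\frac{k-l+1}{k+l}$ is non-decreasing in $k$. Moreover, $b_{k+1}(0)/b_k(0)\ge k/(k+1)$, so $b_k(0)\le2b_{2k}(0)$. Hence $b_k(j)\le2b_{2k}(j)$ for all $j$. Since
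\[
 \int\cos(j\xi y)|\F f_1|^2\,d\xi=2\pi\int f_1(z)f_1(z+jy)\,dz\ge0,
\]
it follows that
\[
 \int\beta^k|\F f_1|^2\,d\xi\le2\int\beta^{2k}|\F f_1|^2\,d\xi=4\pi\|B^{*2k}*f_1\|_2^2\le2Z .
\]
Finally, $\theta_y^m\beta^k\le C(m)k^{-m}$, and so $\int\theta_y^m\beta^{2k}|\F f_1|^2d\xi\le C(m)k^{-m}Z$. The lemma follows from this bound, \eqref{eq:f2}, and the inequality $e^{-s\Psi}\le2\beta^{2k}|\F f_1|^2+2|\F f_2|^2$.
\end{proof}

\begin{lemma}\label{l:convex}
There is an absolute constant $\gamma\in(0,\frac12)$ with the following property. If $t>0$, $b\ge0$ and $a\le\Lambda(t)+b/t$, then the function $\tilde p(s)=e^{as}p(s)$ satisfies
\[
 \tilde p(s_2)\le Ce^b(s_1/s_2)^\gamma\,\tilde p(s_1) \qquad\text{for } 0<s_1\le s_2\le t .
\]
\end{lemma}

\begin{proof}
Fix $s>0$. The function $r_s$ is continuous, equals $1$ at the origin and vanishes at infinity, so there is $y$ with $r_s(y)=\frac12$. Then $\av{\theta_y}_s=\frac12$, while by Lemma~\ref{l:conc}, $\av{\theta_y}_{Ms}\le\frac14$ for an absolute constant $M\ge2$.

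Let $f_1$ and $f_2$ be the probability densities that define $\av{\,\cdot\,}_s$ and $\av{\,\cdot\,}_{Ms}$, and let $H=\int\sqrt{f_1f_2}\,d\xi$. Since $|\theta_y-1|\le1$, the Cauchy--Schwarz inequality gives
\[
 \tfrac14\le\int|f_1-f_2|\,d\xi\le2\sqrt{1-H^2}.
\]
On the other hand, $H^2=p(s')^2/(p(s)p(Ms))$, where $s'=\frac12(M+1)s$. Therefore
\[
 \log\tfrac{64}{63}\le-\log H^2=\int_s^{s'}\Lambda-\int_{s'}^{Ms}\Lambda\le\tfrac12(M-1)s\,(\Lambda(s)-\Lambda(Ms)).
\]
Thus $\Lambda(s)\ge\Lambda(Ms)+\gamma/s$, with $\gamma=2\log(\frac{64}{63})/(M-1)$.

Consequently, $(\log\tilde p)'(s)=a-\Lambda(s)$ is at most $b/t$ for $s\le t$, and at most $b/t-\gamma/s$ for $s\le t/M$. Integration gives the desired bound, with $C=M^\gamma$.
\end{proof}

\section{Estimates of $N(t)$}
\label{sec:N}

We write
\[
 W(a)=W_1(a)=\int\frac{\rho(d\lambda)}{1+|\lambda-a|}\,,
\]
so that $W(0)=u(1)$. A positive function $\ph$ on $[0,\infty)$ will be called \emph{$K$-moderate} if $\ph(a)\le(1+|a-b|)^K\ph(b)$ for all $a,b\ge0$. The functions $1+\lambda$, $W$ and $1/W$ are $1$-moderate, and the indices add under multiplication.

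\begin{lemma}\label{l:upper}
For every $a\ge0$,
\[
 \mu([a,a+1])\le\frac{8}{W(a)^2}\int_{[0,a+3]}(1+|\lambda-a|)^2\rho(d\lambda).
\]
\end{lemma}

\begin{proof}
Let $W^+$ be the part of the integral $W(a)$ over $\lambda>a+3$. Take a $C^1$ function $G$ with $0\le G\le1$, equal to $1$ on $[a,a+1]$ and to $0$ outside $[a-1,a+2]$. By~\eqref{eq:U}, $-UG(\lambda)\ge(1+|\lambda-a|)^{-1}\int G\,d\mu$ for $\lambda>a+3$. By parts (b) and (a) of Lemma~\ref{l:U},
\[
 W^+\int G\,d\mu\le\int_{[0,a+3]}UG\,d\rho\le\Bigl(R(a+3)\int G\,d\mu\Bigr)^{1/2}.
\]
If $W^+\ge\frac12W(a)$, this gives $\mu([a,a+1])\le4R(a+3)/W(a)^2$, as desired.

Otherwise $R(a+3)\ge\frac12W(a)$. By~\eqref{eq:poisson}, the bound $|u|\ge|\operatorname{Im}u|$ and the Cauchy--Schwarz inequality,
\[
 \mu([a,a+1])\le2\left(\int\frac{\rho(d\lambda)}{1+(\lambda-a)^2}\right)^{-1}\le\frac{2}{R(a+3)^2}\int_{[0,a+3]}(1+(\lambda-a)^2)\rho(d\lambda). \qedhere
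\]
\end{proof}

The lower bound is only needed on intervals that are not dominated by the mass of $\rho$ to their left. We call a positive integer $a$ a \emph{record} if $R(b)\le e^{-(a-b)/2}R(a)$ for all integers $0\le b\le a$.

\begin{lemma}\label{l:lower}
There is an absolute constant $L$ such that for every record $a$,
\[
 \mu([a-2L,a+2L])\ge\frac{R(a)}{48\,W(a)^2}\,.
\]
\end{lemma}

\begin{proof}
By the definition of a record,
\begin{equation}\label{eq:record}
 \rho((a-1,a])\ge\tfrac13R(a), \qquad \int_{[0,a]}e^{(a-\lambda)/3}\rho(d\lambda)\le CR(a).
\end{equation}
We first show that, for a suitable absolute integer $L\ge6$,
\begin{equation}\label{eq:L}
 L\,|u(-a+iL)|\ge16\,W(a).
\end{equation}
Until $L$ is chosen, the constants do not depend on it.

Let $\tilde p(s)=e^{as}p(s)=\int e^{s(a-\lambda)}\rho(d\lambda)$. Clearly, $\tilde p(s)\ge R(a)$. By~\eqref{eq:record},
\[
 a-\Lambda(\tfrac14)=\frac{1}{\tilde p(\frac14)}\int(a-\lambda)e^{(a-\lambda)/4}\rho(d\lambda)\le C,
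\]
so Lemma~\ref{l:convex} applies with $t=\frac14$ and an absolute $b$. Since $(1+|z|)^{-1}\le C\int_0^{1/4}e^{-sz}ds$ for all real $z$,
\[
 W(a)\le C\int_0^{1/4}\tilde p(s)\,ds=\frac{CL}{4}\int_0^{1/L}\tilde p(Ls/4)\,ds\le CL^{1-\gamma}\int_0^{1/L}\tilde p(s)\,ds .
\]
Put $I=\int_{(a-1,\infty)}(L+|\lambda-a|)^{-1}\rho(d\lambda)$. By~\eqref{eq:record}, $I\ge R(a)/(4L)$. The integral $\int_0^{1/L}e^{s(a-\lambda)}ds$ is at most $2/(L+\lambda-a)$ when $\lambda>a$, and at most $e^{(a-\lambda)/3}/L$ when $\lambda\le a$. Hence $\int_0^{1/L}\tilde p(s)ds\le2I+CR(a)/L\le CI$, and so
\[
 W(a)\le CL^{1-\gamma}I .
\]
On the other hand, using $\sqrt2\,|u|\ge\operatorname{Re}u-\operatorname{Im}u$, we find that
\[
 \sqrt2\,|u(-a+iL)|\ge\int\frac{\lambda-a+L}{(\lambda-a)^2+L^2}\,\rho(d\lambda).
\]
The integrand is at least $\frac12(L+|\lambda-a|)^{-1}$ for $\lambda>a-1$, non-negative for $\lambda\ge a-L$, and at least $-1/L$ everywhere. So the integral is at least $\frac12I-e^{-L/2}R(a)/L\ge\frac14I$. We conclude that $L|u(-a+iL)|\ge cL^\gamma W(a)$, and~\eqref{eq:L} holds for large $L$.

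Now let $q=-a+i$. Take a $C^1$ function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[a-L,a+L]$ and to $0$ outside $[a-2L,a+2L]$, and let $G=\chi G_q$. Suppose that $\lambda\in(a-1,a]$. Since $|u(q)|\le\sqrt2\,W(a)$ and $|q+\lambda|\le\sqrt2$, formula~\eqref{eq:U} gives $|UG_q(\lambda)|\ge1/(2W(a))$. By~\eqref{eq:U}, \eqref{eq:poisson} and~\eqref{eq:L},
\[
 |U(G_q-G)(\lambda)|\le\int_{|\eta-a|\ge L}\frac{\mu(d\eta)}{|\eta-a|\,|\eta-\lambda|}\le4\int\frac{\mu(d\eta)}{(\eta-a)^2+L^2}\le\frac{1}{4W(a)}\,.
\]
Thus $|UG|\ge1/(4W(a))$ on $(a-1,a]$. Since $|G|\le1$, Lemma~\ref{l:U}(a) yields
\[
 \mu([a-2L,a+2L])\ge\int|G|^2d\mu=\int|UG|^2d\rho\ge\frac{\rho((a-1,a])}{16\,W(a)^2}\,,
\]
and it remains to use~\eqref{eq:record}.
\end{proof}

\begin{lemma}\label{l:compare}
If $\ph$ is $K$-moderate, then, with constants that depend only on $K$,
\[
 \int\ph(\eta)e^{-\eta}\mu(d\eta)\asymp\int\frac{\ph(\lambda)e^{-\lambda}}{W(\lambda)^2}\,\rho(d\lambda).
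\]
\end{lemma}

\begin{proof}
The function $\ph_1=\ph/W^2$ is $(K+2)$-moderate. By Lemma~\ref{l:upper}, applied with $a=0,1,2,\dots$, the left-hand side is at most
\[
 C(K)\int\ph_1(\lambda)e^{-\lambda}\sum_{a\ge\lambda-3}(1+|\lambda-a|)^{K+4}e^{\lambda-a}\,\rho(d\lambda),
\]
and the sum is bounded by a constant $C(K)$.

For the opposite bound, given an integer $b\ge1$, let $a$ maximise $e^{-j/2}R(j)$ over integers $1\le j\le b$. Then $a$ is a record and $R(b)\le e^{(b-a)/2}R(a)$. Hence the right-hand side is at most
\[
 C(K)\sum_{b\ge1}\ph_1(b)e^{-b}R(b)\le C(K)\sum_{a\text{ record}}\ph_1(a)e^{-a}R(a)\sum_{b\ge a}(1+b-a)^{K+2}e^{-(b-a)/2}.
\]
By Lemma~\ref{l:lower}, this does not exceed $C(K)\sum_a\ph(a)e^{-a}\mu([a-2L,a+2L])$, which is at most $C(K)\int\ph(\eta)e^{-\eta}\mu(d\eta)$.
\end{proof}

In the rest of the article, for a given $n\ge1$, we use the notation
\[
 h(\lambda)=\lambda^{n-1}e^{-\lambda}, \qquad \bar h(\lambda)=(1+\lambda)^{n-1}e^{-\lambda}, \qquad Q=\int\frac{\bar h}{W^2}\,d\rho ,
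\]
and constants are allowed to depend on $n$.

\begin{proof}[Proof of Theorem~\ref{th:N}]
Since $e^{-t\eta}\le1/(1+t\eta)$, we have $N(t)\le1/u(1/t)$. This and~\eqref{eq:ugrowth} give
\[
 \frac{1}{u(1)}=\int_0^\infty e^{-s}N(s)\,ds\le\int_0^{1/64}\frac{2\,ds}{\sqrt s\,u(1)}+N(\tfrac1{64})=\frac{1}{2u(1)}+N(\tfrac1{64}).
\]
By a change of time scale and~\eqref{eq:growth}, $N(t)\ge1/(2u(\frac1{64t}))\ge1/(16u(1/t))$.

For $n\ge1$ it suffices to take $t=1$ and to show that
\begin{equation}\label{eq:Q}
 \int h\,d\mu\asymp\int\bar h\,d\mu\asymp Q\asymp\int\frac{h}{W^2}\,d\rho .
\end{equation}
The middle relation is Lemma~\ref{l:compare}. The last one holds because $h\asymp\bar h$ on $[1,\infty)$, $W\asymp u(1)$ on $[0,4]$, and $\rho((1,4])\ge R(1)$ by~\eqref{eq:growth}.

For the first one, let $\delta=1/(3j^2)$, and apply Lemma~\ref{l:upper} with $a=0$ to the process with exponent $\Psi/\delta$. Together with~\eqref{eq:growth}, this gives
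\[
 \mu([0,\delta])\le\frac{CR(3\delta)}{u(\delta)^2}\le\frac{CR(1)}{j\,u(1)^2}\le\frac{CQ}{j}\,.
\]
Thus, for some $j$ depending only on $n$, the interval $[0,\delta]$ carries at most half of the integral $\int\bar h\,d\mu$. On $(\delta,\infty)$ we have $h\asymp\bar h$, and~\eqref{eq:Q} follows.
\end{proof}

\section{Estimates of hitting times}
\label{sec:tau}

Three lemmas precede the proofs of the main results. In all of them $n\ge1$ and $x\ne0$ are fixed, $t=1$, $T=T_x$ and $\ell=\Lambda(\frac12)$. By~\eqref{eq:Lambda}, $\ell\ge\frac25$ and $u(1)\le Cu(\ell)$. Define
\[
 D(\eta)=\int\frac{1+\eta}{1+|\lambda-\eta|}\,\frac{\kappa(d\lambda)}{\lambda}\,, \qquad J=\frac1\pi\int_0^\infty\theta_x(\xi)^2\,\bar h(\Psi(\xi))\,d\xi .
\]
The function $D$ is finite and $2$-moderate.

\begin{lemma}\label{l:error}
We have
\[
 \left|-\int Uh\,d\kappa-v(x)\int h\,d\mu\right|\le C\sqrt{QJ}+C\int\frac{D\bar h}{W^2}\,d\rho .
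\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi\ge0$, supported in $[-1,1]$, whose integer translates add up to $1$. For $j=0,1,\dots$ let $h_j(\eta)=\chi(\eta-j)h(\eta)$ and $I_j=[j-2,j+2]\cap[0,\infty)$. The series $\sum_jh_j$ converges to $h$ in $\A$. By~\eqref{eq:U} and the formula $v(x)=\int\lambda^{-1}\kappa(d\lambda)$,
\begin{align*}
 -\int Uh_j\,d\kappa-v(x)\int h_j\,d\mu={}&-\int_{I_j}Uh_j\,d\kappa\\
 &+\int h_j(\eta)\left(\int_{\lambda\notin I_j}\frac{\eta\,\kappa(d\lambda)}{\lambda(\lambda-\eta)}-\int_{I_j}\frac{\kappa(d\lambda)}{\lambda}\right)\mu(d\eta).
\end{align*}
For $\eta$ in the support of $h_j$, we have $|\lambda-\eta|\ge1$ if $\lambda\notin I_j$, and $|\lambda-\eta|\le3$ if $\lambda\in I_j$. So the bracket is at most $4D(\eta)$ in absolute value. Summed over $j$, these terms contribute at most $4\int Dh\,d\mu$, which is at most $C\int D\bar hW^{-2}d\rho$ by Lemma~\ref{l:compare}.

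For the other terms we use the Cauchy--Schwarz inequality in the variable $\xi$, Lemma~\ref{l:U}(a), and the fact that $\bar h\asymp\bar h(j)$ on $I_j$:
\[
 \left|\int_{I_j}Uh_j\,d\kappa\right|^2\le\int h_j^2\,d\mu\cdot\frac1\pi\int_{\{\xi>0\,:\,\Psi\in I_j\}}\theta_x^2\,d\xi\le C\int_{I_j}\bar h\,d\mu\cdot\int_{\{\xi>0\,:\,\Psi\in I_j\}}\theta_x^2\,\bar h(\Psi)\,d\xi .
\]
Each point lies in at most five of the intervals $I_j$. By the Cauchy--Schwarz inequality in $j$ and~\eqref{eq:Q}, these terms add up to at most $C\sqrt{QJ}$.
\end{proof}

\begin{lemma}\label{l:tail}
For every $K\ge0$,
\[
 \int(1+(\lambda-\ell)_+)^K\,\frac{\bar h(\lambda)}{W(\lambda)^2}\,\rho(d\lambda)\le C(K)\,Q .
\]
\end{lemma}

\begin{proof}
The function $\ph(\lambda)=(1+\lambda)^{n-1}/W(\lambda)^2$ is $(n+1)$-moderate. Write $z=\ell-\lambda$, so that
\[
 \bar h(\lambda)/W(\lambda)^2=\ph(\lambda)e^{z/2}\cdot e^{-\ell/2}e^{-\lambda/2},
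\]
and let $Z=\ph(\ell)e^{-\ell/2}p(\frac12)$. For $z<0$ we have $(1+|z|)^K\ph(\lambda)e^{z/2}\le C(K)\ph(\ell)$. Hence the integral in the lemma is at most $Q+C(K)Z$.

For all $z$ we have $\ph(\lambda)e^{z/2}\ge c\,\ph(\ell)(1+z)$, the bound being trivial for $z\le-1$. By the definition of $\ell$, $\int ze^{-\lambda/2}\rho(d\lambda)=0$. Therefore $Q\ge cZ$.
\end{proof}

\begin{lemma}\label{l:key}
Suppose that $T\ell\le\frac14$, and let $E=T\ell\,u(\ell)$. Then $D(\eta)\le CE$ for $0\le\eta\le\ell$, and $J\le CE^2Q$.
\end{lemma}

\begin{proof}
\emph{Step 1: passing to a multiple of $x$.} Let $\sigma\in(0,\frac12)$ satisfy $\Lambda(\sigma)=2\ell$. By~\eqref{eq:Lambda}, $\sigma\ell\ge\frac1{10}$. Let $j\ge1$ be the largest integer with $4j^2T\ell\le1$, so that $16j^2T\ell>1$, and put $y=jx$. Then $\theta_y\le j^2\theta_x\le j^2T\Psi$, and so $\av{\theta_y}_\sigma\le2j^2T\ell\le\frac12$. By Lemma~\ref{l:conc},
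\begin{equation}\label{eq:moments}
 \av{\theta_y^m}_s\le C(m)(\sigma/s)^m .
\end{equation}
Let $\omega$ be the distance from $\xi x$ to the nearest multiple of $2\pi$, so that $2\omega^2/\pi^2\le\theta_x(\xi)\le\omega^2/2$. If $\Psi(\xi)\le2\ell$, then $\theta_x(\xi)\le1/(2j^2)$, and hence $j\omega\le\frac\pi2$. It follows that $\theta_y(\xi)\ge2j^2\omega^2/\pi^2\ge4j^2\theta_x(\xi)/\pi^2$. Therefore
\begin{equation}\label{eq:xy}
 \theta_x(\xi)\le4\pi^2T\ell\,\theta_y(\xi) \qquad\text{whenever } \Psi(\xi)\le2\ell .
\end{equation}

\emph{Step 2: bounds for $\tilde p(s)=e^{s\ell}p(s)$.} This function decreases on $(0,\frac12]$. Let $s_0=1/(10\ell)\le\sigma$. Clearly $\int_0^{s_0}\tilde p(s)ds\le Cu(\ell)$, and so $\tilde p(s_0)\le C\ell u(\ell)$. On $(0,\sigma]$ we have $(\log\tilde p)'\le-\ell$, which gives $\tilde p(s)\le C\ell u(\ell)e^{-s\ell}$ for $s_0\le s\le\sigma$. Using also Lemma~\ref{l:convex} with $t=\frac12$ and $b=0$, we obtain
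\begin{equation}\label{eq:ptilde}
 \int_0^\sigma\tilde p(s)\,ds\le Cu(\ell), \qquad \tilde p(s)\le C\ell u(\ell)e^{-\sigma\ell}(\sigma/s)^\gamma\quad\text{for }\sigma\le s\le\tfrac12 .
\end{equation}
If $0\le\eta\le\ell$ and $\lambda\ge0$, then
\[
 \frac{1}{1+|\lambda-\eta|}\le\frac{1}{1+(\lambda-\ell)_+}\le C\int_0^{1/2}e^{s(\ell-\lambda)}ds .
\]
For such $\eta$, \eqref{eq:ptilde} therefore gives
\begin{equation}\label{eq:Wstar}
 W(\eta)\le C\int_0^{1/2}\tilde p(s)\,ds\le CW^*, \qquad\text{where } W^*=u(\ell)(1+\ell\sigma^\gamma e^{-\sigma\ell}).
\end{equation}
In the same way, using $\theta_y\le2$ for $s\le\sigma$ and~\eqref{eq:moments} with $m=1$ for $s>\sigma$,
\begin{equation}\label{eq:Wy}
 \int_0^\infty\frac{\theta_y(\xi)\,d\xi}{1+|\Psi(\xi)-\eta|}\le C\int_0^{1/2}\av{\theta_y}_s\,\tilde p(s)\,ds\le Cu(\ell)(1+\sigma\ell e^{-\sigma\ell})\le Cu(\ell).
\end{equation}

\emph{Step 3: the estimate of $D$.} Let $\eta\le\ell$, and recall that $\kappa(d\lambda)\le T\lambda\rho(d\lambda)$. For $\lambda>2\ell$ we have $(1+\eta)/(1+|\lambda-\eta|)\le C\ell/(\ell+\lambda)$, so this part of $D(\eta)$ is at most $CE$. For $\lambda\le2\ell$ we use
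\[
 \frac{1+\eta}{\lambda(1+|\lambda-\eta|)}\le\frac1\lambda+\frac{1}{1+|\lambda-\eta|}\,.
\]
The first term contributes at most $TR(2\ell)\le3E$. The second one contributes at most $CE$, by~\eqref{eq:xy} and~\eqref{eq:Wy}.

\emph{Step 4: the estimate of $J$.} If $\lambda=\Psi(\xi)>2\ell$, then $\theta_x(\xi)\le T\lambda$, $\lambda\le2(\lambda-\ell)$ and $W(\lambda)\le(1+\lambda)u(1)\le C(1+\lambda)u(\ell)$. Thus
\[
 \theta_x(\xi)^2\le CT^2u(\ell)^2(1+(\lambda-\ell)_+)^4/W(\lambda)^2 .
\]
By Lemma~\ref{l:tail}, this part of $J$ is at most $CT^2u(\ell)^2Q\le CE^2Q$.

By~\eqref{eq:xy}, the remaining part is at most $C(T\ell)^2J'$, where
\[
 J'=\frac1\pi\int_{\{\xi>0\,:\,\Psi\le2\ell\}}\theta_y^2\,\bar h(\Psi)\,d\xi .
\]
It remains to show that $J'\le Cu(\ell)^2Q$. Let $P=\int\bar h\,d\rho$. By~\eqref{eq:Wstar}, $W(\lambda)\le C(1+(\lambda-\ell)_+)W^*$ for all $\lambda$, so Lemma~\ref{l:tail} gives $P\le C(W^*)^2Q$. Trivially, $J'\le4P$. For a second bound, fix an integer $m\ge1$ with $2m\gamma\ge n-1$. By H\"older's inequality, \eqref{eq:moments} and $p(1)\le P$,
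\[
 J'\le P^{1-1/m}\bigl((1+2\ell)^{n-1}p(1)\av{\theta_y^{2m}}_1\bigr)^{1/m}\le C(\sigma\ell^\gamma)^2P .
\]
Hence $J'\le C(\min(1,\sigma\ell^\gamma)W^*)^2Q$. Finally,
\[
 \min(1,\sigma\ell^\gamma)\,W^*\le u(\ell)\bigl(1+(\sigma\ell)^{1+\gamma}e^{-\sigma\ell}\bigr)\le Cu(\ell). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $n\ge1$, $t=1$ and $\eps=\eps(1,x)=\sqrt{T\ell}\le\frac12$. Since $D$ is $2$-moderate, Lemma~\ref{l:key} gives $D(\lambda)\le CE(1+(\lambda-\ell)_+)^2$ for all $\lambda \ge 0$. By Lemmas~\ref{l:error}, \ref{l:tail} and~\ref{l:key}, and by~\eqref{eq:Q},
\[
 \left|-\int Uh\,d\kappa-v(x)\int h\,d\mu\right|\le CEQ\le CE\int h\,d\mu .
\]
By~\eqref{eq:ugrowth} and Lemma~\ref{l:v} with $q=0$,
\[
 E=\eps^2u(\ell)\le2\eps\,u(1/T)\le160\,\eps\,v(x).
\]
In view of Lemma~\ref{l:U}(c), this proves~\eqref{eq:main} for $n\ge1$.

Letting $q\to0^+$ in~\eqref{eq:laplace} multiplied by $q$, we get $\pr(\tau_x=\infty)=v(x)N(\infty)$. The function $\eps(s,x)$ decreases in $s$. So the case $n=0$ follows by integrating the bound for $n=1$ over $(t,\infty)$.

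To prove~\eqref{eq:epsP}, take $t=1$ and let $\eps=\sqrt{T\ell}$ be arbitrary. By~\eqref{eq:conv}, Theorem~\ref{th:N} and Lemma~\ref{l:v},
\[
 \pr(\tau_x>1)\ge N(1)\int\frac{1-e^{-\lambda}}{\lambda}\,\kappa(d\lambda)\ge N(1)\int\frac{\kappa(d\lambda)}{1+\lambda}\ge c\,\frac{u(1+1/T)}{u(1)}\ge c\,\frac{u(\frac52\ell+1/T)}{u(\ell)}\,.
\]
By~\eqref{eq:ugrowth}, the right-hand side is at least $c(\frac52+\eps^{-2})^{-1/2}\ge c\min(\eps,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wlsc}]
\emph{Part} (a). Here constants may depend also on $\alpha$ and $c_0$, and we may take $x>0$. If $k\ge1$ and $\Psi(\xi)\le k\lambda$, then $\Psi((c_0/k)^{1/\alpha}\xi)\le\lambda$ by~\eqref{eq:wlsc}. Hence
\begin{equation}\label{eq:Rdoubling}
 R(k\lambda)\le(k/c_0)^{1/\alpha}R(\lambda).
\end{equation}
It follows that $\int(1+\lambda)^{n+1}e^{-\lambda/2}\rho(d\lambda)\le CR(1)$. Since $(1+\lambda)^{-1}\le W(\lambda)/u(1)\le1+\lambda$, we get $\Lambda(\frac12)\le C$ and $Q\asymp R(1)/u(1)^2$. Recall that $\Psi^{-1}=\pi R$. After a change of time scale, for $n\ge1$,
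\[
 \Lambda(t/2)\asymp\frac1t\,, \qquad \dn N(t)\asymp\frac{\Psi^{-1}(1/t)}{t^{n-1}u(1/t)^2}\,.
\]

If $\xi\ge1/x$, then $\Psi(\xi)\ge c_0\Psi(1/x)$. If $\xi<1/x$ and $j=\lceil1/(\xi x)\rceil$, then $c_0\Psi(1/x)\le\Psi(j\xi)\le4\Psi(\xi)/(\xi x)^2$. Consequently,
\[
 \frac{1-\cos1}{\Psi(1/x)}\le T_x\le\frac{2}{c_0\Psi(1/x)}\,.
\]
Thus $\eps(t,x)^{-2}\asymp t\Psi(1/x)$, and the first assertion follows from Theorem~\ref{th:main}.

Suppose that $\alpha>1$. By~\eqref{eq:Rdoubling}, $u(q)=\int_0^\infty R(\lambda)(q+\lambda)^{-2}d\lambda\asymp\Psi^{-1}(q)/q$. By~\eqref{eq:wlsc},
\[
 \frac{c}{x\Psi(1/x)}\le\int_{1/(2x)}^{1/x}\frac{\theta_x(\xi)}{\Psi(\xi)}\,d\xi\le\pi v(x)\le\frac{T_x}{x}+\int_{1/x}^\infty\frac{2\,d\xi}{\Psi(\xi)}\le\frac{C}{x\Psi(1/x)}\,.
\]
This gives~\eqref{eq:JK} for $n\ge1$. For $n=0$ we use in addition $N(t)\asymp1/u(1/t)$.

\emph{Part} (b). Here constants may depend on $X$. By Theorem~\ref{th:main}, $\pr(\tau_x>t)/\pr(\tau_x>1)$ converges to $N(t)/N(1)$ as $x\to0$. So~\eqref{eq:JK} implies that $N(t)\asymp1/(t\Psi^{-1}(1/t))$ for all $t>0$. By Theorem~\ref{th:N}, $u(q)\le C\Psi^{-1}(q)/q$ for all $q>0$. Let $I(\xi)=\int_\xi^\infty d\zeta/\Psi(\zeta)$. For some constant $K$,
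\[
 \frac{\xi}{4\Psi(\xi)}\le\frac{\xi}{\Psi(2\xi)}\le I(\xi)\le2\pi u(\Psi(\xi))\le\frac{K\xi}{\Psi(\xi)}=-K\xi I'(\xi).
\]
Hence $\xi^{1/K}I(\xi)$ is non-increasing and comparable with $\xi^{1+1/K}/\Psi(\xi)$. This is~\eqref{eq:wlsc} with $\alpha=1+1/K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Fix $t>0$ and let $f(s)=(r_t(x)-r_s(x))p(s)$. This function is smooth on $(0,\infty)$ and vanishes at $t$. By Lemma~\ref{l:ginibre}, it is non-negative on $(0,t)$.

The convolution of $N$ and $p$ has Laplace transform $1/q$, and it is continuous by the argument used for~\eqref{eq:conv}. So it is identically $1$. Thus~\eqref{eq:conv} can be written as
\[
 \pr(\tau_x>t')=1-r_t(x)+\int_0^{t'}N(t'-s)f(s)\,ds \qquad (t'>0).
\]
For $\delta>0$ we obtain
\[
 \frac{\pr(t<\tau_x\le t+\delta)}{\delta}=\int_0^t\frac{N(t-s)-N(t+\delta-s)}{\delta}\,f(s)\,ds-\frac1\delta\int_t^{t+\delta}N(t+\delta-s)f(s)\,ds .
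\]
The last term is $O(\int_0^\delta N(s)ds)$, and so it converges to $0$ as $\delta\to0^+$. Since $N$ is convex and decreasing, the first integral converges to $\int_0^t(-N'(t-s))f(s)ds$ by monotone convergence.
\end{proof}

\begin{proof}[Details of Example~\ref{ex:sharp}]
We have $\Psi(\xi)\ge\xi^2$, so $T_x\le x^2/2$. Also, $\Psi(\xi)\to1+\xi^2$ for $\xi\ne0$ as $\delta\to0^+$. By dominated convergence,
\[
 u(q)\to\frac{1}{2\sqrt{1+q}}\,, \qquad v(x)\to\frac{1-e^{-|x|}}{2}\,, \qquad \Lambda(t/2)\to1+\frac1t\,, \qquad \ex e^{-q\tau_x}\to e^{-|x|\sqrt{1+q}}.
\]
In particular, $\limsup\eps(t,x)\le|x|$ for $t\ge1$.

Convergence of the Laplace transforms of completely monotone functions implies convergence of these functions with all derivatives. Hence $-N'(t)\to\pi^{-1/2}t^{-3/2}e^{-t}$. By Lemma~\ref{l:U}(c), \eqref{eq:dom} and $\kappa\le2\rho$, the second derivative of $\pr(\tau_x>t)$ is bounded by $Ct^{-2}$ for every process. So convergence of $\ex e^{-q\tau_x}$ implies pointwise convergence of the density of $\tau_x$, and the limit is $\frac12\pi^{-1/2}|x|\,t^{-3/2}e^{-t-x^2/(4t)}$. Formula~\eqref{eq:ratio} follows.
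\end{proof}

\begin{thebibliography}{00}

\bibitem{Bertoin}
J.~Bertoin,
\emph{L\'evy Processes}.
Cambridge Univ. Press, Cambridge, 1996.

\bibitem{Clark}
D.~N.~Clark,
\emph{One dimensional perturbations of restricted shifts}.
J.~Analyse Math. 25 (1972): 169--191.

\bibitem{Ginibre}
J.~Ginibre,
\emph{General formulation of Griffiths' inequalities}.
Comm. Math. Phys. 16 (1970): 310--328.

\bibitem{GLM}
T.~Grzywny, {\L}.~Le\.zaj, M.~Mi\'sta,
\emph{Hitting probabilities for L\'evy processes on the real line}.
ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021), arXiv:1911.05149.

\bibitem{GR}
T.~Grzywny, M.~Ryznar,
\emph{Hitting times of points and intervals for symmetric L\'evy processes}.
Potential Anal. 46 (2017): 739--777, arXiv:1501.04639.

\bibitem{JK}
T.~Juszczyszyn, M.~Kwa\'snicki,
\emph{Hitting times of points for symmetric L\'evy processes with completely monotone jumps}.
Electron. J. Probab. 20 (2015), 48:1--24, arXiv:1403.3714.

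\bibitem{KKPW}
A.~Kuznetsov, A.~E.~Kyprianou, J.~C.~Pardo, A.~R.~Watson,
\emph{The hitting time of zero for a stable process}.
Electron. J. Probab. 19 (2014), no.~30.

\bibitem{K12}
M.~Kwa\'snicki,
\emph{Spectral theory for symmetric one-dimensional L\'evy processes killed upon hitting the origin}.
Electron. J. Probab. 17 (2012), 83:1--29.

\bibitem{LT}
C.~Liaw, S.~Treil,
\emph{Rank one perturbations and singular integral operators}.
J.~Funct. Anal. 257 (2009): 1947--1975.

\bibitem{Mineka}
J.~Mineka,
\emph{A criterion for tail events for sums of independent random variables}.
Z.~Wahrscheinlichkeitstheorie Verw. Gebiete 25 (1973): 163--170.

\bibitem{Price}
T.~M.~Price,
\emph{An inequality for the heat kernel on an Abelian Cayley graph}.
Electron. Commun. Probab. 22 (2017), arXiv:1612.07306.

\bibitem{RS}
O.~Regev, N.~Stephens-Davidowitz,
\emph{An inequality for Gaussians on lattices}.
SIAM J. Discrete Math. 31 (2017): 749--757.

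\bibitem{Sato}
K.~Sato,
\emph{L\'evy Processes and Infinitely Divisible Distributions}.
Cambridge Univ. Press, Cambridge, 1999.

\bibitem{SSV}
R.~Schilling, R.~Song, Z.~Vondra\v{c}ek,
\emph{Bernstein Functions: Theory and Applications}.
De Gruyter, Berlin, 2012.

\bibitem{Uchiyama}
K.~Uchiyama,
\emph{The first hitting time of a single point for random walks}.
Electron. J. Probab. 16 (2011): 1960--2000.

\bibitem{Yano}
K.~Yano,
\emph{Excursions away from a regular point for one-dimensional symmetric L\'evy processes without Gaussian part}.
Potential Anal. 32 (2010): 305--341.

\end{thebibliography}

\end{document}
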